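\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PLS}{\ensuremath{\mathsf{PLS}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Swapping Jobs between Identical Machines:\\Small Moves, Long Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study \emph{local search} for makespan minimization on identical machines, where a schedule is repeatedly improved by exchanging a few jobs between two machines. The best-known such move is the swap, which involves at most two jobs. Whether iterative improvement with swaps runs in polynomial time is a question that goes back to Schuurman and Vredeveld (2001), and the answer was known only for two machines.

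We answer this question and two related ones:
\begin{itemize}
\item Do improving swaps always reach a local optimum in polynomially many steps? They do for every fixed number of machines. In general they do not: from some schedules, \emph{every} pivot rule takes exponentially many steps.
\item Given a schedule and a bound, can improving swaps bring the makespan down to that bound? This problem is \PSPACE-complete.
\item If a move may involve three jobs, how hard is it to find a local optimum by any method? This problem is \PLS-complete already on two machines. The previous hardness result used moves of up to 33 jobs.
\end{itemize}
The proofs adapt a technique from the reconfiguration of subset sums, in which numbers are chosen so that every small exchange that nearly preserves their sum performs a prescribed combinatorial operation.
\end{abstract}

\section{Introduction}

A simple way to attack an optimization problem is to start from any solution and apply small improving changes until none is left. This procedure is called \emph{iterative improvement}, and the rule that selects among the available changes is its \emph{pivot rule}. We study its running time for one of the basic scheduling problems: assign $n$ jobs to $m$ identical machines so that the largest load, the \emph{makespan}, is as small as possible.

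The smallest change is a \emph{jump}, which moves one job. Finn and Horowitz~\cite{FH79} proposed a heuristic based on jumps. Brucker, Hurink, and Werner~\cite{BHW97} showed that it stops after $O(n^2)$ steps, and Hurkens and Vredeveld~\cite{HV03} showed that this is tight. The \emph{swap} neighborhood also allows two jobs to trade machines. Schuurman and Vredeveld~\cite{SV07} analyzed the quality of its local optima, and left open how many steps are needed to reach one.

Progress on this question is due to Rohwedder, Safari, and Vredeveld~\cite{RSV24a}, who consider \emph{$k$-swaps}, in which up to $k$ jobs are exchanged between two machines. For ordinary swaps ($k=2$) they prove a bound of $O(n^4)$ steps on two machines, and ask whether a polynomial bound holds for more machines. For $k\ge3$ they exhibit one improving sequence of exponential length, which leaves open whether a good pivot rule could avoid it. They also prove a polynomial smoothed bound for each fixed $k$~\cite{RSV24b}.

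The difficulty of finding a local optimum by any algorithm is captured by the class \PLS{} of Johnson, Papadimitriou, and Yannakakis~\cite{JPY88}. Sch\"affer and Yannakakis~\cite{SY91} showed that many \PLS-complete problems also have starting solutions from which all pivot rules take exponential time; see~\cite{HHH26} for recent results of this kind. For makespan scheduling, the only \PLS-completeness result we know of is by Dumrauf, Monien, and Tiemann~\cite{DMT09}. It concerns moves that relocate up to 33 jobs, with the number of machines part of the input.

Our approach comes from reconfiguration, where there is no objective function. Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{CDEHW20} proved that it is \PSPACE-complete to connect two subsets of equal sum by moves of three elements. They write a combinatorial system into the digits of the numbers, so that the only small moves that preserve the sum are splits and merges in an exact cover. For paths in constrained hypercubes they add ``keys'', which open a temporary surplus that only the intended elements can use. A nearly balanced schedule is a similar object, because an improving exchange must nearly preserve two loads. Two new difficulties arise, however. Every step has to make strict progress, and for \PLS-hardness, schedules that encode nothing must never be locally optimal.

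\paragraph{Our results.}
We determine, for each $k\ge 2$, when iterative improvement with $k$-swaps takes polynomially many steps in the worst case.

In Section~\ref{sec:swap}, we settle the question of Schuurman and Vredeveld. Every improving sequence of swaps has length $n^{O(m)}$, but from some schedules all maximal improving sequences have length $2^{\Omega(\sqrt m)}$, where $n=O(m^{3/2})$. A positional encoding restricts the possible swaps, and special machines play the role of keys.

In Section~\ref{sec:reach}, we extend the construction to prove that it is \PSPACE-complete to decide whether improving swaps can reach a given makespan.

In Section~\ref{sec:three}, we give a weighted version of the split-and-merge encoding. It shows that finding a $k$-swap optimal schedule on two machines, or equivalently a locally optimal number partition, is \PLS-complete for every fixed $k\ge3$. Neither ``three jobs'' nor ``two machines'' can be lowered, since the case $k=m=2$ is polynomial.

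Our lower bounds for $k=2$ concern iterative improvement. We do not determine whether some other algorithm finds a swap optimal schedule in polynomial time when $m$ is unbounded.

\section{Swap Local Search}
\label{sec:swap}

An instance consists of $m$ machines and $n$ jobs with positive integer sizes $p_1,\dots,p_n$. A \emph{schedule} assigns each job to a machine. The \emph{load} $L_v$ of a machine $v$ is the total size of its jobs, and $v$ is \emph{critical} if $L_v$ equals the makespan.

\begin{definition}[$k$-Swap~\cite{RSV24a,RSV24b}]
A \emph{$k$-swap} exchanges a set $A$ of jobs on a machine $u$ with a set $B$ of jobs on a machine $v$, where $|A|+|B|\le k$. It is \emph{improving} if $u$ is critical and
\[
0<p(A)-p(B)<L_u-L_v .
\]
We call $p(A)-p(B)$ its \emph{transfer}. A schedule with no improving $k$-swap is \emph{$k$-swap optimal}. A \emph{swap} is a $2$-swap.
\end{definition}

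The improving moves are exactly those that lower the makespan, or keep it and lower the number of critical machines. A sequence of improving moves is \emph{maximal} if it ends in a local optimum. The main result of this section is the following.

\begin{theorem}
\label{thm:exp}
For every $t\ge1$ there are an instance with $(t+2)^2$ machines and $O(t^3)$ jobs of $O(t^3)$ bits each, and a schedule, from which every maximal improving sequence of swaps has length at least $2^t$.
\end{theorem}

We first show that the number of machines has to grow in any such family. The argument extends the two-machine analysis of~\cite{RSV24a}, which also uses sums of ranks.

\begin{theorem}
\label{thm:upper}
Every improving sequence of swaps has length less than $(n^2+1)^{2m}$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of positive numbers of the form $p_i$, $p_i+p_j$, or $p_i-p_j$ with $i\neq j$. It contains all transfers, and $|\mathcal D|\le n^2$. Rank the jobs from $1$ to $n$ in nondecreasing order of size. The \emph{slack} of a machine is the makespan minus its load. Give machine $v$ the label $(\ell_v,-\rho_v)$, where $\ell_v$ counts the elements of $\mathcal D$ strictly below its slack, and $\rho_v$ is the sum of the ranks of its jobs. There are at most $(n^2+1)^2$ labels, which we order lexicographically.

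Consider an improving swap with transfer $\delta$ from $u$ to $v$, and let $\lambda$ be the label of $v$ beforehand. The makespan does not increase, so no machine other than $u$ gains slack. Hence the label of $v$ decreases, as $\rho_v$ grows, and the labels of the machines other than $u$ and $v$ do not increase. The new slack of $u$ is at most $\delta$, while the old slack of $v$ exceeds $\delta\in\mathcal D$. So the new label of $u$ is below $\lambda$.

Thus the number of machines with label at least $\lambda$ decreases, and the corresponding number does not increase for any larger threshold. The list of labels, sorted in decreasing order, therefore decreases lexicographically and never repeats.
\end{proof}

The lower bound has two parts. We show that swaps can simulate a simple system of clocks (Lemma~\ref{lem:simulate}), and then that such a system can be forced to do all its work twice (Lemma~\ref{lem:double}).

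\begin{definition}[Relay System]
A \emph{relay system} is a directed multigraph without loops, whose vertices are called \emph{machines} and whose arcs are called \emph{links}. Each machine $v$ has an integer \emph{base} $\beta(v)$, and each link $e$ has a positive integer \emph{weight} $\delta_e$. In a \emph{state}, each link is held by its tail or by its head. The \emph{clock} $a(v)$ is $\beta(v)$ minus the total weight held by $v$. The smallest clock is the \emph{time} of the state, and the machines attaining it are \emph{due}.

In a \emph{step}, a due machine $u$ passes a link $e$ that it holds to the other end $v$. This is allowed if
\begin{equation}
\label{eq:step}
a(v)-\delta_e>a(u).
\end{equation}
In the \emph{initial} state all links are at their tails, and in the \emph{final} state all are at their heads. A \emph{run} is a sequence of steps from the initial state.
\end{definition}

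One can think of $a(v)$ as the moment at which $v$ wakes up. In a step, $u$ postpones its own waking and brings that of $v$ forward, though not as far as the present. In particular, time never decreases along a run.

\begin{lemma}
\label{lem:simulate}
Given a weakly connected relay system with $m\ge3$ machines and $q$ links, one can compute in polynomial time an instance with $m+2q$ jobs on the same machines, a schedule, and an integer $H$, with the following property. The improving sequences of swaps from this schedule correspond step for step to the runs of the system, and each machine $v$ has load $H-a(v)$ throughout.
\end{lemma}

\begin{proof}
Adding a constant to all bases does not change the runs, so assume that the initial clocks are nonnegative. Let $\Delta$ be the largest base. All weights, and all clocks in reachable states, lie in $[0,\Delta]$.

\paragraph{Output jobs.}
Number the links $e_1,\dots,e_q$, and put $K=3\Delta$ and $H=2^{q+2}K$. Link $e_i$ has a \emph{light} job of size $2^iK$ and a \emph{heavy} job of size $2^iK+\delta_{e_i}$. Machine $v$ has a \emph{filler} job of size $H-\sigma(v)K-\beta(v)$, where $\sigma(v)$ is the sum of $2^i$ over the links $e_i$ incident to $v$.

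A state is represented by placing each filler on its machine, each heavy job on the machine holding its link, and each light job on the other end. The load of $v$ is then $H-a(v)$. So the critical machines are the due ones, and in reachable states two loads differ by at most $\Delta$.

\paragraph{Correctness.}
The system is connected and has at least three machines, so no two machines have the same set of incident links. The numbers $\sigma(v)$ are therefore distinct, and they are below $2^{q+1}$. Each job is thus within $\Delta$ of a positive multiple of $K$, and only the two jobs of one link share a multiple. It follows that every job has size at least $\Delta$, and that two jobs not belonging to the same link differ by at least $\Delta$.

An improving swap has transfer less than $\Delta$. It must therefore exchange the heavy job of a link $e$, on a critical machine $u$, with the light job of $e$ on the other end $v$. This exchange is improving exactly when $\delta_e<L_u-L_v=a(v)-a(u)$, which is~\eqref{eq:step}.
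\end{proof}

\begin{definition}[Good System]
A relay system is \emph{good} if it is weakly connected and its machines are partitioned into nonempty \emph{layers} $V_1,\dots,V_h$ with the following properties. All machines of $V_j$ have the same base $\beta_j$, where $\beta_1<\dots<\beta_h$. Every link goes from a lower to a higher layer. Moreover:
\begin{enumerate}
\item[(a)] all initial clocks are nonnegative;
\item[(b)] in the final state, each machine of $V_j$ with $j\ge2$ has clock greater than $\beta_{j-1}$;
\item[(c)] every reachable state other than the final one has time less than $\beta_1$ and admits a step;
\item[(d)] in a reachable state, the two sides of~\eqref{eq:step} are never equal for a link held by a due machine.
\end{enumerate}
\end{definition}

In the final state of a good system the time is $\beta_1$, and the due machines are those of $V_1$, which hold nothing. Hence a run is maximal exactly when it ends in the final state. Property~(d) is used only in Section~\ref{sec:reach}.

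Our starting point is the system $\R_0$ with four machines $x_1,x_2,x_3,x_4$, each forming its own layer. Their bases are $1,3,7,15$, and the links $x_1x_2$, $x_2x_3$, $x_3x_4$ have weights $1,3,7$. In its only maximal run, $x_3$, $x_2$, and $x_1$ pass their links in this order, and the clocks evolve as
\begin{equation}
\label{eq:base}
(0,0,0,15)\to(0,0,7,8)\to(0,3,4,8)\to(1,2,4,8).
\end{equation}
Properties (a)--(d) can be read off from~\eqref{eq:base}.

\begin{lemma}
\label{lem:double}
Every good system $\R$ with $m$ machines and $h$ layers extends, after rescaling, to a good system $\R'$ with $h+1$ more machines, two more layers, and $m+h$ more links. Every maximal run of $\R'$ consists of a maximal run of $\R$, a sequence of steps called the \emph{reset}, and a second maximal run of $\R$.
\end{lemma}

\begin{proof}
First double all bases and weights of $\R$, so that all its clocks are even. From now on $\beta_1,\dots,\beta_h$ denote the doubled bases. We call the machines and links of $\R$ \emph{old}. Note that $\beta_1\ge2$, by (a) and (c).

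\paragraph{High-level idea.}
After the first run, the layers wake up one after another. We want each layer to send its incoming links back and then go to sleep for a long time $P$, by passing a new heavy link. A pivot rule could skip work by passing that link too early. We therefore direct it to a \emph{gate}, which has room for it only after passing a still heavier link of its own. Each gate wakes up just after its layer has returned everything.

\paragraph{Output system.}
Put $P=2\beta_h$ and $Q=(m+2)P$. We make the following changes.
\begin{itemize}
\item Layer $h+1$ consists of \emph{gates} $z_1,\dots,z_h$, with base $Q$.
\item Layer $h+2$ consists of one \emph{reservoir} $y$, with base $(h+2)Q$.
\item Each $v\in V_j$ gets a \emph{parking link} to $z_j$ of weight $P$, and its base is raised to $\beta_j+P$.
\item Each $z_j$ gets a \emph{gate link} to $y$ of weight $Q-\beta_j+1$.
\end{itemize}
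An old machine that holds its parking link has the same clock as in $\R$. The gate $z_j$ starts with clock $\beta_j-1$. We call it \emph{open} once it has passed its gate link. Whatever parking links they hold, open gates have clocks at least $Q-mP=2P$. The clock of $y$ is always at least $2Q$.

A gate that is not open has clock less than $P$, and all clocks are nonnegative. So passing a parking link to such a gate violates~\eqref{eq:step} strictly.

\paragraph{The first run.}
As long as the old links are not all at their heads, some old machine has clock at most $\beta_1-2$, by (c) and parity. No new machine is then due, and no parking link can be passed. The available steps are exactly those of $\R$, so the run begins with a maximal run of $\R$.

\paragraph{The reset.}
Call an old machine \emph{parked} if it has passed its parking link and holds only old links of which it is the tail. Its clock is then at least its initial clock plus $P$, and so exceeds $\beta_h$. We show that the run continues in rounds $j=1,\dots,h$, and that at the start of round $j$:
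\begin{itemize}
\item the machines of $V_1,\dots,V_{j-1}$ are parked, and $z_1,\dots,z_{j-1}$ are open;
\item all other new links are at their tails;
\item all old links with heads in $V_j\cup\dots\cup V_h$ are at their heads.
\end{itemize}
This holds for $j=1$. In round $j$, the machines of the old layers above $V_j$ have their final clocks from $\R$, which exceed $\beta_j$ by~(b). The gates $z_i$ with $i>j$ have clocks $\beta_i-1>\beta_j$. Parked machines, open gates, and $y$ also have clocks above $\beta_j$. A machine of $V_j$ has clock at most $\beta_j$ until it parks. Hence, until all of $V_j$ is parked, only $z_j$ and the machines of $V_j$ can be due. The round has three stages.
\begin{enumerate}
\item A machine of $V_j$ that holds an old link has clock at most $\beta_j-2$, and one that holds none has clock $\beta_j$. The clock of $z_j$ is $\beta_j-1$. So while machines of the first kind exist, every due machine is of that kind. It cannot pass its parking link. It is the head of each old link that it holds, and it can return any of them, because the tail is parked and still has clock above $\beta_h$ afterwards. These are the only available steps, so all old links into $V_j$ are returned, in some order.
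\item Now $z_j$ is the only due machine. It holds only its gate link, which it passes to $y$.
\item The machines of $V_j$ are now due, at time $\beta_j$, and hold only their parking links. Each can pass its link, since the clock of $z_j$ stays at least $2P$. They all do so, in some order.
\end{enumerate}
This establishes the conditions for round $j+1$.

\paragraph{The second run.}
After round $h$, all old links are at their tails and all new links are at their heads. Each old clock equals its initial value plus $P$. Old clocks never exceed $\beta_h+P<2P$, so no new machine is due again, and the old machines hold no new links. The available steps are those of $\R$, shifted in time by $P$. The run thus ends with a second maximal run of $\R$, in the final state of $\R'$.

\paragraph{The output system is good.}
Connectivity, the layer structure, and~(a) are immediate. Property~(b) holds for the old layers because their final clocks and their bases both rose by $P$. It holds for the new layers because $2P>\beta_h+P$ and $2Q>Q$. For~(c), we have found a step in every reachable state but the final one. The time is at most $\beta_h$ before the second run, and less than the new smallest base $\beta_1+P$ during it. Property~(d) is inherited for old links during the two runs, and all the other comparisons above were strict.
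\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\R_t$ be obtained from $\R_0$ by $t$ applications of Lemma~\ref{lem:double}. By induction it has $2t+4$ layers and $(t+2)^2$ machines, and hence $O(t^3)$ links. Each application multiplies the largest base by a polynomial in $t$, so all its numbers have $O(t\log t)$ bits. Every maximal run has at least $3\cdot2^t$ steps. Lemma~\ref{lem:simulate} turns $\R_t$ into the required instance.
\end{proof}

\section{Makespan Reachability}
\label{sec:reach}

Different pivot rules can end in different local optima. We now ask how good a schedule the best one can reach.

\begin{definition}[Makespan Reachability Problem]
Given an instance, a schedule, and an integer $C$, is there an improving sequence of swaps from this schedule to one with makespan at most $C$?
\end{definition}

\begin{theorem}
\label{thm:reach}
The Makespan Reachability problem is \PSPACE-complete.
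\end{theorem}

We reduce from the following quantified form of Subset Sum.

\begin{definition}[Subset-Sum Game]
Given nonnegative integers $T$ and $A_i,E_i,F_i$ for $1\le i\le t$, does the following hold?
\[
\exists\varepsilon_t\in\{E_t,F_t\}\ \forall\alpha_t\in\{0,A_t\}\ \cdots\ \exists\varepsilon_1\in\{E_1,F_1\}\ \forall\alpha_1\in\{0,A_1\}:\quad\sum_{i=1}^t(\varepsilon_i+\alpha_i)=T.
\]
\end{definition}

\begin{theorem}[\cite{FJ15}, building on~\cite{T06}]
The Subset-Sum Game problem is \PSPACE-complete.
\end{theorem}

In~\cite{FJ15} the universal player moves first and chooses from arbitrary pairs. The form above is obtained by subtracting the smaller element of each such pair from both its elements and from $T$, and adding a trivial quantifier at each end. Our reduction goes through the plays in nested blocks, as Fearnley and Jurdzi\'nski~\cite{FJ15} do for counter automata. Each play is checked by two opposite inequalities, like the paired value dimensions of~\cite{CDEHW20}.

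\begin{proof}[Proof of Theorem~\ref{thm:reach}]
An improving sequence can be guessed one swap at a time, so the problem is in \PSPACE{} by Savitch's theorem~\cite{S70}.

For hardness, take a game and let $X$ exceed the sum of all its numbers, including $T$. Add $3^iX$ to $E_i$ and $F_i$, and add $\sum_i3^iX$ to $T$. The answer does not change. Now $E_i$ and $F_i$ are positive, and by uniqueness of ternary expansions:
\begin{quote}
$(*)$ any selection from the numbers $A_i,E_i,F_i$ that sums to $T$ includes exactly one of $E_i,F_i$ for each $i$.
\end{quote}

\paragraph{Blocks.}
A maximal run of $\R_t$ is a \emph{block of level $t$}. A block of level $i\ge1$ consists of two blocks of level $i-1$, separated by a reset of level $i$. A block of level $0$ consists of the three steps in~\eqref{eq:base}. We regard a state as belonging to the blocks and the reset that contain the next step. Let $y_i$ be the reservoir, and $\pi_i$ the parking link of $x_2$, created in the $i$th application of Lemma~\ref{lem:double}. The proof of that lemma shows the following.
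\begin{itemize}
\item In a block of level $i$, the due machines are those of the corresponding state of $\R_i$. In particular $y_i$ is never due there.
\item The link $\pi_i$ is at its tail in the first half-block of a block of level $i$, and at its head in the second.
\item During a reset, every due machine has a step. In a reset of level $i$, each $y_s$ with $s<i$ is at some point the only due machine, since it forms a layer by itself.
\end{itemize}

\paragraph{Output system.}
Put $\Sigma=T+\sum_i(A_i+E_i+F_i)$ and $\Lambda=4\Sigma$. To obtain the system $\R^*$, multiply all bases and weights of $\R_t$ by $\Lambda$, and then:
\begin{itemize}
\item add $A_i$ to the weight of $\pi_i$, for each $i$;
\item add two \emph{choice links} from $x_2$ to $y_i$, of weights $E_i$ and $F_i$, for each $i$;
\item add $\sum_i(A_i+E_i+F_i)-T$ to the base of $x_2$.
\end{itemize}
The \emph{shadow} of a state of $\R^*$ is the state of $\R_t$ obtained by ignoring the choice links. Each clock is within $\Sigma$ of $\Lambda$ times its shadow clock. For $x_1$ and $x_3$ the difference is zero, and for $x_2$ it is
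\[
\xi=\sum_{i:\ \pi_i\text{ at its head}}A_i\;+\;(\text{total weight of the choice links at their heads})\;-\;T.
\]

\paragraph{Shadows of runs.}
Since $3\Sigma<\Lambda$, the following hold whenever the shadow is reachable in $\R_t$. A due machine is also due in the shadow. By~(d), it can pass a link of $\R_t$ if and only if it can do so in the shadow. It can pass a choice link whenever the other end is not due in the shadow.

Every run of $\R^*$ therefore projects to a run of $\R_t$. Let $\beta_1$ be the smallest base of $\R_t$. By~(c), the shadow is final if and only if the time is at least $\Lambda\beta_1-\Sigma$. Apply Lemma~\ref{lem:simulate} to $\R^*$, and set $C=H-\Lambda\beta_1+\Sigma$. This takes polynomial time. It remains to show that some run reaches a final shadow if and only if the existential player wins.

\paragraph{Complete run $\Rightarrow$ winning strategy.}
Consider a block of level $0$ in such a run. When $x_3$ passes its link, $x_2$ and $x_3$ have equal shadow clocks, so $\xi\ge0$. When $x_2$ passes its link to $x_3$, the machines $x_1$ and $x_2$ have equal shadow clocks, so $\xi\le0$. No reservoir is due in between, so $\xi$ cannot decrease. Hence $\xi=0$ when $x_3$ acts. We call this moment a \emph{test}.

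By $(*)$, each $y_i$ holds exactly one choice link at each test. It cannot give a link back during a block of level $i$, so it holds the same one at all tests in that block. Let its weight be the choice $\varepsilon_i$ for that block. The two half-blocks account for the replies $\alpha_i=0$ and $\alpha_i=A_i$. The tree of blocks thus describes a strategy, and each of its plays sums to $T$ because $\xi=0$ at the corresponding test.

\paragraph{Winning strategy $\Rightarrow$ complete run.}
Fix a winning strategy. Each block of level $0$ corresponds to a sequence of universal choices, for which the strategy prescribes one choice link per level. We build a run in which, at the start of each such block, only prescribed choice links are at their heads. This is true initially.

At the start of the block, the machines due in the shadow are $x_1,x_2,x_3$. While a prescribed link is still at its tail, we have $\xi<0$, so $x_2$ is due and passes that link. Once all have been passed, $\xi=0$, and $x_3,x_2,x_1$ can take their steps in turn.

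In a reset of level $i$, we let any due machine take a step of the shadow, with one addition. When a reservoir $y_s$ with $s<i$ first becomes the only due machine of the shadow, it returns its choice link to $x_2$ before doing anything else. After the reset, only choice links of levels $s\ge i$ are at their heads. They are still prescribed, because $\varepsilon_s$ depends only on $\alpha_{s+1},\dots,\alpha_t$, and these have not changed. The run therefore continues until its shadow is final.
\end{proof}

\section{3-Swap Local Search on Two Machines}
\label{sec:three}

On two machines, a $k$-swap moves any set of at most $k$ jobs to the opposite side, and is improving exactly when it lowers the difference between the two loads. By Theorem~\ref{thm:upper}, a local optimum is easy to find for $k=2$. One more job per move changes this.

\begin{theorem}
\label{thm:three}
For every fixed $k\ge3$, finding a $k$-swap optimal schedule on two identical machines is \PLS-complete. For $k=3$, there are also instances and schedules from which every maximal improving sequence has exponential length, and it is \PSPACE-hard to find a local optimum reachable from a given schedule.
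\end{theorem}

We start from Local Max-Cut. There, a solution assigns a bit to each vertex of a graph with integer edge weights, its value is the weight of the edges whose ends differ, and a \emph{flip} changes one bit.

\begin{theorem}[\cite{ET11,MT10}]
\label{thm:maxcut}
Local Max-Cut is \PLS-complete on graphs of maximum degree five. On graphs of maximum degree four, there are instances and cuts from which every maximal improving sequence of flips has exponential length, and it is \PSPACE-hard to find a local optimum reachable from a given cut.
\end{theorem}

The reduction passes through a problem in which each move affects only two terms of the objective.

\begin{definition}[Edge Labeling Problem]
We are given a simple graph with maximum degree at most six. Each edge has a set of between two and eight labels. Each node $c$ has an integer-valued table $f_c$, indexed by the labelings of its incident edges. The goal is to find a labeling for which $F=\sum_cf_c$ cannot be increased by relabeling one edge.
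\end{definition}

Constraint problems in which each variable occurs twice are known to be \PLS-complete~\cite{DM13}. We give a short direct reduction, because we need a simple graph and control over the improving sequences.

\begin{lemma}
\label{lem:label}
Given a Local Max-Cut instance of maximum degree five, one can compute in polynomial time an Edge Labeling instance and a map from labelings to cuts such that:
\begin{enumerate}
\item[(i)] locally optimal labelings map to locally optimal cuts;
\item[(ii)] every cut is the image of an efficiently computable labeling, from which each improving sequence maps, after deleting repetitions, to an improving sequence of flips.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the input graph $G$ have vertices $1,\dots,N$, none isolated, and weights $w_e$.

\paragraph{Output graph and labels.}
Attach a pendant edge to each vertex $v$, labeled by a bit $b_v$. The new leaves have zero tables. The bits $b_v$ define the cut associated with a labeling. The label of an edge $e=uv$ of $G$ consists of two bits $c_{e,u}$ and $c_{e,v}$, intended as \emph{copies} of $b_u$ and $b_v$, and an \emph{owner}, which is $u$ or $v$.

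Let $d_v$ be the number of edges $e$ of $G$ at $v$ with $c_{e,v}\ne b_v$, and let $o_v$ be the number that $v$ owns. Call $v$ \emph{locked} if it owns all its edges in $G$. Let
\[
g_v=\sum_{e=uv}w_e\bigl([b_v\ne c_{e,u}]-[b_v=c_{e,u}]\bigr).
\]
If $d_u=0$ for all neighbors $u$ of $v$, then flipping $b_v$ lowers the weight of the cut by exactly $g_v$.

\paragraph{Output tables.}
Put $\eta=5N^2+1$ and $K=6N\eta$, and define
\[
f_v=K\sum_{e=uv}w_e\bigl(2[b_v\ne c_{e,u}]-[c_{e,v}\ne c_{e,u}]\bigr)+v\,o_v\,[d_v=0\text{ and }g_v<0]-\mu_vd_v ,
\]
where
\[
\mu_v=\begin{cases}
\eta&\text{if $v$ is locked and $g_v>0$,}\\
M&\text{if $v$ is locked and $g_v\le0$,}\\
M^2&\text{if $v$ is not locked.}
\end{cases}
\]
We call the middle term of $f_v$ its \emph{bonus}. Choose $M>6N$ so large that the terms of $F$ not involving $M$ always sum to less than $M/2$ in absolute value; polynomially many bits suffice.

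\paragraph{Clean labelings.}
Call a labeling \emph{clean} if every vertex with $d_v>0$ is locked and has $g_v>0$. Clean labelings have $F>-M/2$ and all others have $F<-M/2$, so improving moves preserve cleanness.

Locked vertices are never adjacent. So in a clean labeling each edge $e=uv$ has an end, say $u$, with $c_{e,u}=b_u$. The contributions of $e$ to the first terms of $f_u$ and $f_v$ then add up to $2Kw_e[b_u\ne b_v]$. Hence
\begin{equation}
\label{eq:clean}
F=2K\cdot(\text{weight of the cut})+(\text{total bonus})-\eta\sum_vd_v .
\end{equation}
The total bonus lies in $[0,\eta)$, and the last two terms together range over an interval of length less than $K$.

\paragraph{Proof of (i).}
Consider a local optimum. If a vertex with $d_v>0$ is not locked, correcting one of its copies gains $M^2$ and loses less than $5NM+M<M^2$. So all vertices with $d_v>0$ are locked, and all their neighbors $u$ have $d_u=0$. If such a vertex has $g_v\le0$, correcting a copy gains $M$ and loses less than $M$. So the labeling is clean. If some $d_v$ is still positive, correcting a copy keeps the labeling clean and increases~\eqref{eq:clean}. Thus $d_v=0$ for all $v$.

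Suppose that the cut is not locally optimal, and let $v$ be the largest vertex with $g_v<0$. If an edge $uv$ is owned by $u$, giving it to $v$ gains a bonus of $v$. It loses a bonus of $u$ only if $g_u<0$, in which case $u<v$. So $v$ is locked. Flipping $b_v$ then gives a clean labeling with a heavier cut, which increases~\eqref{eq:clean}. This is a contradiction.

\paragraph{Proof of (ii).}
Start with correct copies and arbitrary owners. This labeling is clean, and so are all later ones. Consider an improving move that flips $b_v$. If $d_v>0$ beforehand, then $v$ is locked and $g_v>0$. The flip then makes the cut lighter, which is impossible by~\eqref{eq:clean}. So $d_v=0$ beforehand and $d_v>0$ afterwards. By cleanness, $v$ is then locked and has $g_v>0$, so the flip made the cut heavier.
\end{proof}

We now encode Edge Labeling in numbers. As in~\cite{CDEHW20}, one move is simulated by a merge followed by a split.

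\begin{proof}[Proof of Theorem~\ref{thm:three}]
For fixed $k$ the neighborhood has polynomial size, so the problem is in \PLS. Every $k$-swap optimal schedule is 3-swap optimal, so it suffices to treat $k=3$. Take an instance produced by Lemma~\ref{lem:label}. Its graph has no isolated node and has a node of degree at least two. Orient the edges arbitrarily, and identify each label set with an initial segment of $\{0,\dots,7\}$. Assign the \emph{positions} $1,2,\dots$ first to the edges and then to the nodes.

\paragraph{Output pieces.}
Each \emph{piece} has a \emph{code}, which is an integer vector indexed by the positions, and a \emph{value} $\omega$. There are two kinds.
\begin{itemize}
\item For each node $c$ and labeling $\alpha$ of its edges there is a \emph{node piece} $(c,\alpha)$, of value $2f_c(\alpha)$. Its code has entry $1$ at $c$, entry $\alpha_e$ at each edge $e$ leaving $c$, entry $-\alpha_e$ at each edge $e$ entering $c$, and zeros elsewhere.
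\item For each edge $e=cd$ and labeling of the other edges at $c$ and $d$ there is an \emph{edge piece}. Any label on $e$ completes this labeling to two node pieces $(c,\alpha)$ and $(d,\alpha')$. The code of the edge piece is the sum of their codes, which does not depend on the label of $e$. Its value is $2\max\,(f_c(\alpha)+f_d(\alpha'))-1$, where the maximum is over the labels of $e$.
\end{itemize}
Distinct pieces have distinct codes. A piece \emph{covers} the nodes at which its code is $1$. For a set $S$ of pieces, let $\zeta(S)$ be the sum of their codes, minus $1$ at every node. Call $S$ \emph{exact} if $\zeta(S)=0$. This means that every node is covered once, and that any two pieces of $S$ that label the same edge agree on it.

\paragraph{Output jobs.}
Let $n_0$ be the number of pieces, let $W=1+\sum|\omega|$, summing over all pieces, and let $B=100(n_0+W)$. If $|\zeta_j|\le7n_0+2$ for all $j$ and $|r|\le3W$, then for all $i\ge1$,
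\begin{equation}
\label{eq:digits}
\Bigl|\,r+\sum_{j<i}\zeta_jB^j\Bigr|<B^i/2 .
\end{equation}
A piece with code $\chi$ and value $\omega$ becomes a job of size $\sum_i\chi_iB^i+\omega$. Put $\tau=W+\sum_iB^i$, summing over the node positions. One further job, the \emph{anchor}, has size equal to the total size of the pieces minus $2\tau$. The highest nonzero entry of each code is a $1$, and every node is covered by at least three pieces. So all sizes are positive by~\eqref{eq:digits}.

We describe a schedule by the set $S$ of pieces that share a machine with the anchor. The two loads differ by $2|D(S)|$, where
\[
D(S)=\sum_i\zeta_i(S)B^i+\omega(S)-W .
\]
If $S$ is exact, then $|D(S)|=W-\omega(S)<B/2$. Otherwise, let $i$ be the highest position with $\zeta_i(S)\ne0$. By~\eqref{eq:digits},
\begin{equation}
\label{eq:top}
\bigl(|\zeta_i(S)|-\tfrac12\bigr)B^i<|D(S)|<\bigl(|\zeta_i(S)|+\tfrac12\bigr)B^i .
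\end{equation}
Hence an improving move from an exact set leads to an exact set of larger value, and every move of this kind is improving.

\paragraph{Local optima are exact.}
Let $S$ be inexact, with $i$ as above. By~\eqref{eq:digits} and~\eqref{eq:top}, any move that lowers $|\zeta_i|$ and leaves the higher positions unchanged is improving. We find such a move with at most two jobs.
\begin{itemize}
\item If $i$ is an uncovered node, add a node piece for it.
\item If $i$ is a node covered more than once, take a piece of $S$ that covers it. If this piece covers no higher node, remove it. Otherwise it covers a higher node $d$, and is the only piece of $S$ to do so. Replace it by a node piece for $d$.
\item If $i$ is an edge $e$, then every node is covered once, and the two pieces covering the ends of $e$ give it different labels. Replace one of them by the piece that differs from it only in agreeing with the other on $e$.
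\end{itemize}
In each case the added piece, if any, was not already in $S$.

\paragraph{Moves between exact sets.}
Some node is covered by at least five pieces. A 3-swap that moves the anchor replaces an exact set $S$ by its complement, up to two changes. The result covers that node at least twice, and so is not exact.

In any other move between exact sets, the removed pieces and the added pieces have the same sum of codes. Codes are nonzero, distinct, and nonnegative at the nodes, so one side consists of one piece and the other of two. The move therefore \emph{merges} two node pieces into an edge piece, or \emph{splits} an edge piece into two node pieces. By the choice of values, a merge along $e$ is improving exactly when the current label of $e$ does not maximize $f_c+f_d$. A split is improving exactly when it gives $e$ a maximizing label.

\paragraph{Correctness.}
A 3-swap optimal set is exact. It contains no edge piece, since an edge piece always has an improving split. So it consists of the node pieces of a labeling, and this labeling is locally optimal because no merge is improving. Together with Lemma~\ref{lem:label}(i) and Theorem~\ref{thm:maxcut}, this proves \PLS-hardness.

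Finally, start from the node pieces of a labeling and follow any improving sequence. While an edge $e$ is inside an edge piece, regard it as keeping the label that it had before the merge. The other labels at its two ends cannot change during this time. So merges do not change the labeling, and each split performs one improving relabeling. By Lemma~\ref{lem:label}, every maximal improving sequence of 3-swaps from the schedule representing a given cut maps to a maximal improving sequence of flips from that cut, of no greater length. The two remaining claims now follow from Theorem~\ref{thm:maxcut}.
\end{proof}

\end{document}
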